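\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Root enumerators of type $D$]{An elementary proof that root enumerators\\ of type $D$ are characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Heged\H{u}s and Roichman showed that the function counting $k$-th roots in a Weyl group of type $D$ is a proper character. We give a short proof, based on character orthogonality in the group of sign changes and one counting lemma for ordinary permutations.
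\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Root enumerators}

The \emph{$k$-th root enumerator} of a finite group $G$, for $k\in\ZZ$, is the class function
\[
\rho_k^G(y):=|\{x\in G \,:\, x^k=y\}| \qquad (y\in G).
\]
Frobenius proved that it is always an integer combination of irreducible characters; see~\cite[Problem 4.7]{Isaacs}. An integer combination with no negative coefficients is called a \emph{proper} character.

Scharf established the properness of all root enumerators for the symmetric groups $S_n$~\cite{Scharf}, and for a class of wreath products containing the Weyl groups $B_n$~\cite{Scharf_thesis}. A proof for $S_n$ by symmetric functions appears in~\cite[Ex.~7.69.c]{EC2}. The remaining classical type was settled by Adin, Heged\H{u}s and Roichman.

\begin{theorem}[{\cite[Theorem 1.2]{AHR}}]\label{t:main}
The class function $\rho_k^{D_n}$ is a proper character of the Weyl group $D_n$, for all $k\in\ZZ$ and $n\ge 1$.
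\end{theorem}

Their proof, the only one known to us, computes three generating functions: for the number of roots in $B_n$, for a signed number of roots, and for the values of all the higher Lie characters of type $B$. The last of these requires a case analysis of signed cycles inside the centralizers of $B_n$. The generating functions are then matched by means of M\"obius sums.

The purpose of this note is to prove Theorem~\ref{t:main} directly. The argument uses no generating functions, no symmetric functions, and no description of the conjugacy classes, centralizers or irreducible characters of $B_n$. It does not assume Scharf's theorems.

\subsection{An explicit character}

Let $\chi$ be the linear character of $B_n$ with kernel $D_n$, and let $w_0\in B_n$ be the element which changes all signs. To every subset $X\subseteq B_n$ that is closed under conjugation by $S_n$ we attach a function $\Phi_X$ on $B_n$ (Definition~\ref{d:Phi}). By construction it is a sum of induced linear characters. Theorem~\ref{t:main} is a consequence of the following identity.

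\begin{theorem}\label{t:identity}
Let $k,n\ge 1$ and $\ve\in\{0,1\}$, and put $X_\ve:=\{x\in B_n \,:\, x^k=w_0^{\ve}\}$. Then
\[
\sum_{x\in B_n \,:\, x^k=y}\chi(x)^{\ve}=\Phi_{X_\ve}(y) \qquad (\forall y\in B_n).
\]
\end{theorem}

The idea is to deal with the signs first. Let $g\in S_n$ be the permutation underlying $y$. Fourier expansion over the group of sign changes turns the left side into a weighted count of the $k$-th roots of $g$ in $S_n$. The weight of a root depends only on how it permutes the cycles of $g$. Once that permutation of cycles is fixed, there remains a computation in a cyclic group, in which signs play no part (Lemma~\ref{t:key}).

Several ingredients come from earlier work. The signed count of roots, the role of the roots of $w_0$, and the final division by $2$ are taken from~\cite{AHR}. Theorem~\ref{t:identity} is another form of~\cite[Theorems 5.3 and 6.6]{AHR}; see Subsection~\ref{s:HLC}. Lemma~\ref{t:key} is a local version of Scharf's theorem for $S_n$, and the cycle computation in its proof is an unsigned relative of the one in~\cite[\S4.4]{AHR}. For $k=2$, a comparison of traces with numbers of square roots, cycle by cycle, was used by Adin, Postnikov and Roichman~\cite{APR1,APR2} to construct Gelfand models. The definition of $\Phi_X$ follows the classical method of little groups, and has the same shape as Caselli's Gelfand model~\cite{Caselli}, which corresponds to $k=2$ and $\ve=0$.

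Section~\ref{s:prel} sets up notation and defines $\Phi_X$. The counting lemma is proved in Section~\ref{s:key}, and both theorems in Section~\ref{s:proof}. Section~\ref{s:final}, on which these proofs do not depend, treats the groups $G(r,p,n)$ and recovers the expansions of~\cite{AHR} in higher Lie characters of type $B$.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}

Write $\zeta_m:=\exp(2\pi i/m)$. The centralizer of a permutation $g$ in $S_n$ is denoted by $Z(g)$. Fixed points count as cycles, and a cycle is identified with its set of points.

Let $E:=(\ZZ/2\ZZ)^n$, with the standard bilinear form $c\cdot v$ and the all-ones vector $\one$. The group $S_n$ acts on $E$ by permuting coordinates, and preserves the form. We realize $B_n$ as $E\rtimes S_n$, with product $(u,\sigma)(v,g)=(u+\sigma v,\sigma g)$, and regard $E$ and $S_n$ as subgroups. Then
\[
w_0=(\one,1),\qquad \chi(u,\sigma)=(-1)^{\one\cdot u},\qquad D_n=\ker\chi .
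\]
For $k\ge1$,
\begin{equation}\label{e:power}
(u,\sigma)^k=(T_\sigma u,\sigma^k),\qquad\text{where } T_\sigma:=1+\sigma+\dots+\sigma^{k-1}\in\operatorname{End}(E).
\end{equation}

\subsection{The characters $\omega_\tau$ and $\Phi_X$}

We begin with the linear character from which the usual higher Lie characters of $S_n$ are induced.

\begin{definition}\label{d:omega}
Let $\tau\in S_n$, and choose a base point $q_C$ on each cycle $C$ of $\tau$. For $g\in Z(\tau)$ define $m_C(g)$, modulo $|C|$, by $g q_C=\tau^{m_C(g)}q_{gC}$, and set
\[
\omega_\tau(g):=\prod_C \zeta_{|C|}^{\,m_C(g)} .
\]
\end{definition}

Elements of $Z(\tau)$ permute the cycles of $\tau$ and preserve their lengths. Since $m_C(gg')\equiv m_{g'C}(g)+m_C(g')$, the function $\omega_\tau$ is a linear character of $Z(\tau)$. Replacing each $q_C$ by $\tau^{t_C}q_C$ adds $t_C-t_{gC}$ to $m_C(g)$, which leaves the product unchanged. Thus $\omega_\tau$ is independent of the base points, and consequently
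\begin{equation}\label{e:conj}
\omega_{f\tau f^{-1}}(fgf^{-1})=\omega_\tau(g)\qquad(\forall f\in S_n).
\end{equation}

\begin{definition}\label{d:Phi}
The group $S_n$ acts on $B_n$ by conjugation, and the stabilizer of $x=(c,\tau)$ is $H_x:=\{g\in Z(\tau) \,:\, gc=c\}$. For an $S_n$-invariant subset $X\subseteq B_n$, let
\[
\Phi_X(v,g):=\sum_{\substack{(c,\tau)\in X\\ gc=c,\ g\tau=\tau g}}(-1)^{c\cdot v}\,\omega_\tau(g)
\qquad((v,g)\in B_n).
\]
\end{definition}

\begin{observation}\label{t:proper}
$\Phi_X$ is a proper character of $B_n$ (equal to zero if $X$ is empty).
\end{observation}

\begin{proof}
We may assume that $X$ is the orbit of a single element $x=(c,\tau)$. Since $H_x$ fixes $c$, the formula
\[
\theta_x(v,g):=(-1)^{c\cdot v}\omega_\tau(g)
\]
defines a linear character of $E\rtimes H_x$. Extend it by zero to $B_n$. By~\eqref{e:conj}, $\theta_x(f^{-1}yf)=\theta_{fxf^{-1}}(y)$ for $f\in S_n$ and $y\in B_n$. Summing over representatives $f$ of $S_n/H_x$ gives $\theta_x\uparrow_{E\rtimes H_x}^{B_n}=\Phi_X$.
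\end{proof}

\section{Counting roots in the symmetric group}\label{s:key}

Every $k$-th root of $g\in S_n$ commutes with $g$, and therefore permutes the cycles of $g$. We count the roots which do so in a prescribed way.

\begin{lemma}\label{t:key}
Let $k\ge1$ and $g\in S_n$. Let $s$ be a permutation of the set of cycles of $g$, and let $Z_s$ be the set of elements of $Z(g)$ which induce $s$. Then
\[
|\{\sigma\in Z_s \,:\, \sigma^k=g\}|=\sum_{\tau\in Z_s \,:\, \tau^k=1}\omega_\tau(g).
\]
\end{lemma}

\begin{proof}
Assume that $s$ preserves cycle lengths, since otherwise $Z_s$ is empty. An element of $Z_s$ is chosen independently over each orbit of $s$, and both sides factor accordingly. We may thus assume that $g$ has $d$ cycles, all of length $j$, which $s$ permutes cyclically. Both sides vanish unless $s^k=1$, so let $k=dh$, and put $m:=\gcd(h,j)$.

Choose points $q_t$ $(t\in\ZZ/d\ZZ)$, one on each cycle of $g$, in the cyclic order given by $s$. The elements $\sigma\in Z_s$ are specified by $\sigma q_t=g^{a_t}q_{t+1}$, with arbitrary $a_t\in\ZZ/j\ZZ$. Then
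\[
\sigma^d=g^a\quad\text{and}\quad \sigma^k=g^{ah},\qquad\text{where } a:=\textstyle\sum_t a_t ,
\]
and each $a\in\ZZ/j\ZZ$ arises from exactly $j^{d-1}$ elements of $Z_s$. The condition $\sigma^k=g$ reads $ah\equiv1\pmod j$. Hence the left side is $j^{d-1}$ if $m=1$, and is $0$ otherwise.

For the right side, let $\tau\in Z_s$ satisfy $\tau^d=g^a$ with $0\le a<j$, and write $a/j=b/e$ in lowest terms. Then $g^a$ has order $e$, a divisor of $j$, so $\tau^k=1$ if and only if $e\mid m$. A power $\tau^t$ fixes a given point if and only if $d\mid t$ and $e\mid (t/d)$. Hence $\tau$ has $j/e$ cycles, each of length $de$. Since $\langle g,\tau\rangle$ is transitive, $g$ permutes these cycles cyclically, and we may take their base points to be $q,gq,\dots,g^{j/e-1}q$ for some point $q$. Only the last of them contributes to the product in Definition~\ref{d:omega}. If $bb'\equiv1\pmod e$ then $g^{j/e}=g^{ab'}=\tau^{db'}$, and therefore
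\[
\omega_\tau(g)=\zeta_{de}^{\,db'}=\zeta_e^{\,b'} .
\]
As $b$ runs over the units modulo $e$, so does its inverse $b'$. The right side is thus
\[
j^{d-1}\sum_{e\mid m}\ \sum_{b'\in(\ZZ/e\ZZ)^\times}\zeta_e^{\,b'}
=j^{d-1}\sum_{\zeta \,:\, \zeta^m=1}\zeta ,
\]
which is also $j^{d-1}$ if $m=1$, and $0$ otherwise.
\end{proof}

\section{Proofs of Theorems~\ref{t:identity} and~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:identity}]
Write $y=(v,g)$ and $z:=\ve\one$, so that $\chi(u,\sigma)^\ve=(-1)^{z\cdot u}$ and $w_0^\ve=(z,1)$. For each $\sigma\in S_n$, orthogonality of the characters of $E$ gives
\begin{equation}\label{e:fourier}
\sum_{u \,:\, T_\sigma u=v}(-1)^{z\cdot u}
=\frac1{|E|}\sum_{u,c\in E}(-1)^{z\cdot u+c\cdot(v-T_\sigma u)}
=\sum_{c \,:\, T_\sigma c=z}(-1)^{c\cdot v}.
\end{equation}
The last step uses the facts that the transpose of $T_\sigma$ is $\sigma^{1-k}T_\sigma$ and that $\sigma z=z$. Moreover, $T_\sigma c=z$ implies
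\[
\sigma^kc-c=(\sigma-1)T_\sigma c=(\sigma-1)z=0 .
\]
Summing~\eqref{e:fourier} over all $\sigma$ with $\sigma^k=g$, and using~\eqref{e:power}, we therefore obtain
\begin{equation}\label{e:count}
\sum_{x \,:\, x^k=y}\chi(x)^\ve
=\sum_{c \,:\, gc=c}(-1)^{c\cdot v}\,\bigl|\{\sigma\in Z(g) \,:\, \sigma^k=g,\ T_\sigma c=z\}\bigr| .
\end{equation}

A vector $c$ with $gc=c$ is constant on each cycle of $g$. For $\sigma\in Z(g)$, the vector $T_\sigma c$ then depends only on how $\sigma$ permutes these cycles. Hence $\{\sigma\in Z(g) \,:\, T_\sigma c=z\}$ is a disjoint union of sets $Z_s$. Applying Lemma~\ref{t:key} to each of them turns the right side of~\eqref{e:count} into
\[
\sum_{c \,:\, gc=c}(-1)^{c\cdot v}\sum_{\substack{\tau\in Z(g)\\ \tau^k=1,\ T_\tau c=z}}\omega_\tau(g).
\]
By~\eqref{e:power}, the conditions $\tau^k=1$ and $T_\tau c=z$ say exactly that $(c,\tau)\in X_\ve$. This sum is therefore $\Phi_{X_\ve}(y)$.
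\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In any finite group, $\rho_0^G$ is the regular character, and $\rho_{-k}^G=\rho_k^G$ via $x\mapsto x^{-1}$. So let $k\ge1$. The function $1+\chi$ equals $2$ on $D_n$ and $0$ elsewhere, so adding the two cases of Theorem~\ref{t:identity} yields
\[
2\rho_k^{D_n}=(\Phi_{X_0}+\Phi_{X_1})\downarrow^{B_n}_{D_n}.
\]
By Observation~\ref{t:proper}, the coefficients of the irreducible characters in $\rho_k^{D_n}$ lie in $\frac12\ZZ_{\ge0}$. By Frobenius' theorem they are integers.
\end{proof}

\begin{remark}
The last step needs only that the coefficients are algebraic integers, and this has a well-known short proof (cf.~\cite{KSZ}). If a $G$-module $V$ has character $\varphi$, then $\langle\rho_k^G,\overline\varphi\rangle=|G|^{-1}\sum_x\varphi(x^k)$ is the trace of the cyclic shift of tensor factors on $(V^{\otimes k})^G$. It is thus a sum of roots of unity.
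\end{remark}

\section{Further remarks and an open problem}\label{s:final}

\subsection{Complex reflection groups}

For $p\mid r$, the group $G(r,p,n)$ consists of the elements $(u,\sigma)\in(\ZZ/r\ZZ)^n\rtimes S_n$ with $\one\cdot u\equiv0\pmod p$. The groups $S_n$, $B_n$ and $D_n$ correspond to $(r,p)=(1,1)$, $(2,1)$ and $(2,2)$. The case $p=1$ of the next statement is due to Scharf~\cite{Scharf_thesis}; we know of no reference for the general case.

\begin{theorem}
All root enumerators of $G(r,p,n)$ are proper characters.
\end{theorem}

\begin{proof}
Take $E=(\ZZ/r\ZZ)^n$, and replace the base $-1$ by $\zeta_r$ in the definitions of $\chi$ and $\Phi_X$. With this replacement, the proofs of Observation~\ref{t:proper} and Theorem~\ref{t:identity} hold verbatim, now for every $\ve\in\ZZ/r\ZZ$. The sum of $\chi^\ve$ over the $p$ multiples $\ve$ of $r/p$ equals $p$ on $G(r,p,n)$ and $0$ elsewhere. Hence, for $k\ge1$, the function $p\,\rho_k^{G(r,p,n)}$ is the restriction of a proper character. Conclude as in the proof of Theorem~\ref{t:main}.
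\end{proof}

\subsection{Higher Lie characters of type $B$}\label{s:HLC}

We recall~\cite[Definition 4.2]{AHR}. Let $x=(c,\tau)\in B_n$. For a cycle $C$ of $\tau$, denote by $\one_C\in E$ its indicator vector, and by $x_C$ and $\tau_C$ the parts of $x$ and $\tau$ supported on $C$. The \emph{sign} of $C$ is $(-1)^{c\cdot\one_C}$. The centralizer of $x$ in $B_n$ is a direct product of wreath products, one for each length and sign, with base factors $\langle x_C,\one_C\rangle$. Its linear character $\omega^x$ is trivial on the wreathing groups and sends $\one_C$ to the sign of $C$. It sends $x_C$ to a fixed primitive root of unity, of order $|C|$ if $C$ is positive and $2|C|$ if $C$ is negative. Inducing $\omega^x$ to $B_n$ gives the \emph{higher Lie character} $\psi^K_{B_n}$ of the conjugacy class $K$ of $x$.

\begin{proposition}\label{t:HLC}
For every conjugacy class $K$ of $B_n$, we have $\Phi_K=\psi^K_{B_n}$.
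\end{proposition}

\begin{proof}
The character $\psi^K_{B_n}$ is afforded by a direct sum of lines $V=\bigoplus_{x\in K}L_x$, where $yL_x=L_{yxy^{-1}}$ and the centralizer of $x$ acts on $L_x$ by $\omega^x$. For $x=(c,\tau)\in K$, put
\[
M_x:=\Bigl(\sum_{v\in E}(-1)^{c\cdot v}(v,1)\Bigr)L_x .
\]
The centralizer of $x$ in $E$ is spanned by the vectors $\one_C$, and acts on $L_x$ by $v\mapsto(-1)^{c\cdot v}$. Hence $M_x\ne0$. The line $M_x$ lies in the span of the $L_{x'}$ with $x'$ conjugate to $x$ under $E$, and all of $E$ acts on it by $v\mapsto(-1)^{c\cdot v}$. Elements of one $E$-orbit share the same $\tau$, so they give distinct characters of $E$. It follows that $V=\bigoplus_{x\in K}M_x$. For $f\in S_n$ we have $fM_x=M_{fxf^{-1}}$, and $E\rtimes H_x$ acts on $M_x$ by $(v,g)\mapsto(-1)^{c\cdot v}\omega^x(g)$.

By the proof of Observation~\ref{t:proper}, it remains to show that this linear character is conjugate to $\theta_x$. We shall find $f\in S_n$ which fixes $c$, normalizes $H_x$, and satisfies $\omega^x(g)=\omega_\tau(fgf^{-1})$ for all $g\in H_x$.

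Sort the cycles of $\tau$ by the cyclic word that $c$ spells along them, and choose matching base points on cycles with the same word. A word of length $de$ and least period $d$, occurring $a$ times, contributes to $H_x$ a direct factor $(\ZZ/e\ZZ)\wr S_a$. Its base group is generated by the elements $\tau_C^d$, and $S_a$ permutes the base points. Both $\omega_\tau$ and $\omega^x$ are trivial on $S_a$, and $\omega_\tau(\tau_C^d)=\zeta_e$. If $\delta\in\{0,1\}$ is the parity of the sum of the letters in one period, then $x_C^d=(\delta\one_C,\tau_C^d)$, and so
\[
\omega^x(\tau_C^d)=\omega^x(\one_C)^\delta\,\omega^x(x_C)^d .
\]
For positive $C$ this is a primitive $e$-th root of unity. For negative $C$ the product $e\delta$ is odd, and the value is the negative of a primitive $2e$-th root of unity, which is again a primitive $e$-th root. Thus $\omega^x(\tau_C^d)=\zeta_e^{\,b}$, where $b$ is prime to $e$ and depends only on the word. Define $f$ on each cycle by
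\[
f:\ \tau^{\ell+dt}q_C\longmapsto\tau^{\ell+dbt}q_C\qquad(0\le \ell<d,\ t\in\ZZ/e\ZZ).
\]
This permutation fixes $c$, commutes with each $S_a$, and conjugates $\tau_C^d$ to $\tau_C^{db}$, as required.
\end{proof}

Splitting $X_0$ and $X_1$ into conjugacy classes in Theorem~\ref{t:identity}, we obtain
\[
\rho_k^{B_n}=\sum_{K\subseteq X_0}\psi^K_{B_n},
\qquad\qquad
\sum_{K\subseteq X_0\cup X_1}\psi^K_{B_n}(y)=
\begin{cases}
2\rho_k^{D_n}(y),&\text{if } y\in D_n;\\
0,&\text{otherwise.}
\end{cases}
\]
These are Theorems 1.5 and 1.6 of~\cite{AHR}. They hold for all $k\in\ZZ$, since each side depends only on $k$ modulo $|B_n|$.

\subsection{The factor $2$}

Our proof, like that of~\cite{AHR}, constructs a representation with character $2\rho_k^{D_n}$, and halves it by an arithmetic argument. When $k$ or $n$ is odd, a representation with character $\rho_k^{D_n}$ is provided by~\cite[Theorem 1.8]{AHR}.

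\begin{problem}
For arbitrary even $k$ and $n$, describe explicitly a $D_n$-submodule with character $\rho_k^{D_n}$ inside the monomial module affording $\Phi_{X_0}+\Phi_{X_1}$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{AHR}
R.~M. Adin, P. Heged\H{u}s and Y. Roichman,
\emph{Higher Lie characters and root enumeration in classical Weyl groups},
arXiv:2312.08904, version of October 30, 2024.

\bibitem{APR1}
R.~M. Adin, A. Postnikov and Y. Roichman,
\emph{Combinatorial Gelfand models},
J. Algebra \textbf{320} (2008), 1311--1325.

\bibitem{APR2}
R.~M. Adin, A. Postnikov and Y. Roichman,
\emph{A Gelfand model for wreath products},
Israel J. Math. \textbf{179} (2010), 381--402; arXiv:0802.2824.

\bibitem{Caselli}
F. Caselli,
\emph{Involutory reflection groups and their models},
J. Algebra \textbf{324} (2010), 370--393; arXiv:0905.3649.

\bibitem{Isaacs}
I.~M. Isaacs,
\emph{Character Theory of Finite Groups},
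Academic Press, New York, 1976.

\bibitem{KSZ}
Y. Kashina, Y. Sommerh\"auser and Y. Zhu,
\emph{On higher Frobenius--Schur indicators},
Mem. Amer. Math. Soc. \textbf{181} (2006), no.~855.

\bibitem{Scharf}
T. Scharf,
\emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen},
J. Algebra \textbf{139} (1991), 446--457.

\bibitem{Scharf_thesis}
T. Scharf,
\emph{\"Uber Wurzelanzahlfunktionen voller monomialer Gruppen},
dissertation, Bayreuth. Math. Schr. \textbf{38} (1991).

\bibitem{EC2}
R.~P. Stanley,
\emph{Enumerative Combinatorics, Vol.~2},
Cambridge University Press, Cambridge, 1999.

\end{thebibliography}

\end{document}
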